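# A direct counting proof of the projection bound for MSRD codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astore and Zullo recently proved a projection bound for maximum sum-rank distance (MSRD) codes, which implies their length bounds in every dimension. We prove the full theorem, including its exact hyperplane count and its dual range, by two short counts made directly from the definition. The proof uses no projection, linear sets, duality or Möbius inversion, and it quotes no result. It applies unchanged to nonlinear codes. We also derive their other main results, in a more general form.

## 1. The theorem and earlier proofs

Let $Q=q^m$. An *MSRD system* is a tuple $U=(U_1,\dots,U_t)$ of $\mathbb F_q$-subspaces of $\mathbb F_Q^k$ that together span $\mathbb F_Q^k$ over $\mathbb F_Q$ and satisfy

$$\operatorname{wt}(H):=\sum_i\dim_{\mathbb F_q}(U_i\cap H)\le k-1$$

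for every $\mathbb F_Q$-hyperplane $H$. Put $n_i=\dim_{\mathbb F_q}U_i$, $\mathbf n=(n_1,\dots,n_t)$ and $N=\sum_i n_i$. The spanning condition gives $N\ge k$. For a vector $\mathbf b$ of non-negative integers, write

$$|\mathbf b|=\sum_i b_i,\qquad S(\mathbf b)=\sum_i\frac{q^{b_i}-1}{q-1}.$$

Inequalities between vectors are componentwise.

**Theorem 1** (projection bound, [AZ, Theorem 6.5]). *Let $U$ be an MSRD system and let $\mathbf 0\le\mathbf a\le\mathbf n$.*

*(i) Suppose $|\mathbf a|=k-2$. Choose $\mathbb F_q$-subspaces $A_i\le U_i$ of dimension $a_i$, and let $W$ be their $\mathbb F_Q$-span. Every hyperplane through $W$ has weight $k-2$ or $k-1$, and exactly $Q+1-S(\mathbf n-\mathbf a)$ of them have weight $k-2$. In particular,*

$$S(\mathbf n-\mathbf a)\le Q+1.\tag{1}$$

*(ii) Inequality (1) also holds if $|\mathbf a|=N-k-2$.*

### Earlier proofs

I know of two routes to this theorem.

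**Projection and duality.** Astore and Zullo [AZ] first prove a subspace-design inequality by induction (Lemma 3.1). They use it to show that suitable quotients of MSRD systems are MSRD (Lemma 6.2). They then describe two-dimensional systems by scattered linear sets (Proposition 3.8), which gives (i). For (ii), they pass from systems to codes [NSZ], invoke the theorem that the dual of an MSRD code is MSRD [MP, Theorem 5], check that the dual is non-degenerate (Lemma 6.3), and pass back to systems.

**Support distribution and sphere packing.** In coding language, the count in (i) is a case of the support distribution of $\mathbb F_q$-linear MSRD codes, due to Byrne, Gluesing-Luerssen and Ravagnani [BGR, Theorem VI.5]. Their formula is an alternating sum of products of Gaussian coefficients. Fan [F, Lemma 3.1] evaluates the relevant case with the $q$-binomial theorem.

Part (ii) follows from the argument for the projective sphere-packing bound [BGR, Theorem III.7], which allows nonlinear codes. That argument punctures the code to distance three and computes the volume of a ball. Fan [F, Section 6] observes that applying this bound to a linear code and to its dual gives the inequalities in both ranges.

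### What is new

Theorem 1 itself is not new. The contribution is the self-contained proof in Section 2, which replaces these chains of results by one bijection and two counts.

The proof also shows that the count in (i) holds for nonlinear MSRD codes (Theorem 2). I have not found this stated for general block lengths. Section 4 deduces the length bounds, the many-blocks theorem and the one-weight theorem of [AZ] without linearity. The last two are obtained for every $k\ge3$.

The underlying ideas are classical. Property (I) below is the sum-rank form of the fact that an MDS code is an orthogonal array of index one; see Bush [B], and Delsarte [D] for the rank metric. The first count generalizes the tangent count for arcs. The second is the packing idea of [BGR], carried out without a metric or a volume formula.

## 2. Proof of Theorem 1

A *subsystem* is a tuple $A=(A_1,\dots,A_t)$ of $\mathbb F_q$-subspaces $A_i\le U_i$. Its dimension is $\dim A=\sum_i\dim_{\mathbb F_q}A_i$. Inclusion and intersection are componentwise.

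A *word on $A$* is a tuple $y=(y_1,\dots,y_t)$ of $\mathbb F_q$-linear maps $y_i:A_i\to\mathbb F_Q$. Its *zero subsystem* is $Z(y)=(\ker y_1,\dots,\ker y_t)$. A word is specified freely by its values on bases. Hence there are $Q^{\dim A}$ words on $A$, and each has $Q^{\dim B-\dim A}$ extensions to a subsystem $B\supseteq A$.

Let $C$ be the set of $\mathbb F_Q$-linear forms on $\mathbb F_Q^k$. We regard them as words on $U$ and call them *codewords*. A nonzero codeword $c$ has $\dim Z(c)=\operatorname{wt}(\ker c)\le k-1$. Applying this to differences gives:

> **(P)** There are $Q^k$ codewords, and two codewords that agree on a subsystem of dimension $k$ are equal.

So restriction to a $k$-dimensional subsystem is an injection between two sets of size $Q^k$, hence a bijection. Every smaller subsystem lies in a $k$-dimensional one, and therefore:

> **(I)** If $\dim A\le k$, each word on $A$ is the restriction of exactly $Q^{k-\dim A}$ codewords.

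**Proof of (i).** By (I), exactly $Q^2-1$ nonzero codewords $c$ vanish on $A=(A_1,\dots,A_t)$. For each of them, $Z(c)$ is either $A$ or a subsystem $X\supset A$ of dimension $k-1$.

There are $S(\mathbf n-\mathbf a)$ such subsystems $X$: choose an index $i$ and a one-dimensional subspace of $U_i/A_i$. By (I), exactly $Q-1$ nonzero codewords vanish on a given $X$. These have $Z(c)=X$, since $\dim Z(c)\le k-1$. Hence

$$\#\{c\in C:Z(c)=A\}=(Q^2-1)-(Q-1)\,S(\mathbf n-\mathbf a).\tag{2}$$

Each hyperplane is the kernel of exactly $Q-1$ forms, and it contains $W$ precisely when these forms vanish on $A$. Dividing (2) by $Q-1$ proves (i).

**Proof of (ii).** Choose a subsystem $B$ with $\dim B_i=n_i-a_i$, so that $\dim B=k+2$. It has $S(\mathbf n-\mathbf a)$ subsystems $X$ of dimension $k+1$: choose an index $i$ and a hyperplane of $B_i$.

For each such $X$ and each $c\in C$, list the $Q-1$ words $y\ne c|_B$ on $B$ that agree with $c$ on $X$. By (P), no listed word is the restriction of a codeword.

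No word is listed twice. Indeed, suppose $y$ arises from both $(X,c)$ and $(X',c')$. Then $c$ and $c'$ agree on $X\cap X'$, which has dimension at least $k$. So $c=c'$, and $X=Z(y-c|_B)=X'$.

Of the $Q^{k+2}$ words on $B$, exactly $Q^k$ are restrictions of codewords. Hence

$$S(\mathbf n-\mathbf a)\,Q^k(Q-1)\le Q^{k+2}-Q^k,$$

which is (1). ∎

This completes the proof of the main theorem. The remaining sections contain consequences.

## 3. Linearity is not needed

Now let $U_1,\dots,U_t$ be any $\mathbb F_q$-spaces, of dimensions $n_i$, and let $1\le k\le N$. Call a set $C$ of words on $U=(U_1,\dots,U_t)$ a *$k$-code* if it satisfies (P).

After bases are chosen, words are vectors in $\mathbb F_Q^N$, and the sum-rank distance between $c$ and $c'$ is $N-\dim Z(c-c')$. Thus, when all $n_i\le m$, the $k$-codes are exactly the MSRD codes of size $Q^k$, linear or not. They include the non-additive codes constructed in [BGL].

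Translation preserves (P), so we always assume $0\in C$. Then (P) gives $\dim Z(c)\le k-1$ for every nonzero codeword $c$. The proofs of (I), (2) and part (ii) used nothing else about $C$. They therefore prove the following.

**Theorem 2.** *Every $k$-code satisfies (I), and satisfies (2) for every subsystem $A$ of dimension $k-2$, where $a_i=\dim A_i$. Inequality (1) holds whenever $\mathbf 0\le\mathbf a\le\mathbf n$ and $|\mathbf a|\in\{k-2,\ N-k-2\}$.*

## 4. The other main results

In this section $C$ is a $k$-code containing $0$. As in [AZ], we assume $m\ge2$ and $1\le n_i\le m$. The code is *classical* if every $n_i$ equals $1$.

### Length bounds

**Corollary 3.** *Let $j\in\{k,N-k\}$ with $j\ge2$.*

*(a) $N\le Q+j-1$.*

*(b) If $C$ is not classical, then $N\le Q+j-q$, and so $t\le Q+j-q-1$.*

*(c) If at least $j-2$ of the $n_i$ equal $1$, then $t+q(N-t)\le Q+j-1$.*

*Proof.* For $b\ge1$ we have $1+q+\dots+q^{b-1}\ge b+(q-1)(b-1)$. So (1), with $|\mathbf a|=j-2$, gives

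$$N+(q-1)\sum_i\max\{n_i-a_i-1,\,0\}\le Q+j-1.$$

This proves (a). For (c), choose $\mathbf a$ supported on blocks of length one.

For (b), let $n_h\ge2$. If $N-n_h\ge j-2$, choose $\mathbf a$ with $a_h=0$, so that the sum is at least $1$. Otherwise $N\le m+j-3\le Q+j-q$, because $Q-q\ge2^m-2\ge m$. Finally, $t\le N-1$. ∎

This contains [AZ, Theorem 4.8 and Corollary 6.11]. The deduction from (1) is essentially theirs.

### Many blocks

**Corollary 4.** *If $k\ge3$ and $t\ge Q+k-q-1$, then $C$ is classical.*

For linear codes with $k=3$ this is [AZ, Theorem 4.11]. For $4\le k\le N-k$ it improves [AZ, Corollary 6.11(v)] by one. As in [B] and [AZ], the obstruction is parity.

*Proof.* Suppose $C$ is not classical. Restrict it to a subsystem consisting of one two-dimensional block $V$ and $Q+k-q-2$ one-dimensional blocks, which we call *singles*. This subsystem has dimension at least $k$, so the restriction is again a $k$-code.

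If $A$ consists of $k-2$ singles, the right side of (2) for this code is

$$(Q^2-1)-(Q-1)\bigl((q+1)+(Q-q)\bigr)=0.$$

Hence every nonzero codeword that vanishes on $k-2$ singles has a zero subsystem of dimension exactly $k-1$.

Split the singles into sets $D,E,T$ of sizes $k-3$, $2$ and $Q-q-1$. Note that $|T|$ is odd. By (I), some nonzero codeword $c$ vanishes on $D$ and on $V$. It vanishes on no single in $E\cup T$.

For $R\in T$, let $c_R$ be the unique codeword that agrees with $c$ on $D\cup E$ and vanishes on $R$. Then $c_R\ne c$, and $c_R$ vanishes on neither member of $E$. It also vanishes at no nonzero vector of $V$, since otherwise it would agree with $c$ on a subsystem of dimension $k$.

As $c_R$ vanishes on the $k-2$ singles in $D\cup\{R\}$, it must vanish on exactly one further single $R'$, which lies in $T$. By uniqueness, $c_{R'}=c_R$. Thus $R\mapsto R'$ is an involution of $T$ without fixed points, contradicting that $|T|$ is odd. ∎

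### One-weight codes

**Corollary 5.** *If $k\ge3$, the nonzero codewords of $C$ do not all have the same sum-rank weight.*

For linear codes with $k=3$ this is [AZ, Theorem 5.3]. The proof compares two estimates, as theirs does.

*Proof.* By (I), some nonzero codeword has $\dim Z(c)=k-1$. Suppose that all of them do.

Fix a subsystem $A$ of dimension $k-3$, with $a_i=\dim A_i$. There are $M=S(\mathbf n-\mathbf a)$ subsystems $X\supset A$ of dimension $k-2$, and exactly $Q^2-1$ nonzero codewords vanish on each. Each of the $Q^3-1$ nonzero codewords vanishing on $A$ vanishes on at least two such $X$. So $M(Q^2-1)\ge2(Q^3-1)$, which gives $M>2Q$.

Now choose $i$ with $a_i<n_i$, increase $a_i$ by one, and apply (1). This gives

$$M\le Q+1+q^{n_i-a_i-1}\le Q+1+q^{m-1}\le2Q,$$

a contradiction. ∎

### Line intersections in dimension three

Finally, let $U$ be an MSRD system with $k=3$, and let $\mathcal L$ be the set of points of $\mathrm{PG}(2,Q)$ spanned by nonzero vectors of the $U_i$. Distinct one-dimensional subsystems span distinct points: by (I), $Q^2$ forms vanish on either one, but only $Q$ vanish on both.

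So $|\mathcal L|=S(\mathbf n)$, and the line $\ker c$ contains as many points of $\mathcal L$ as $Z(c)$ has one-dimensional subsystems. This number is $0$, $1$, $2$ or $q+1$. By (I), each two-dimensional subsystem is $Z(c)$ for exactly one line. The numbers $\nu_s$ of lines meeting $\mathcal L$ in $s$ points therefore satisfy

$$\nu_{q+1}=\sum_i\binom{n_i}{2}_q,\qquad \nu_2=\sum_{i<h}\frac{(q^{n_i}-1)(q^{n_h}-1)}{(q-1)^2}.$$

Counting incidences and lines gives

$$\nu_1=(Q+1)S(\mathbf n)-2\nu_2-(q+1)\nu_{q+1},\qquad \nu_0=Q^2+Q+1-\nu_1-\nu_2-\nu_{q+1}.$$

This is [AZ, Theorem 4.2].

## References

[AZ] V. Astore and F. Zullo, *On the length of maximum sum-rank distance codes*, arXiv:2610.23633 (2026).

[B] K. A. Bush, *Orthogonal arrays of index unity*, Ann. Math. Statist. 23 (1952), 426–434.

[BGL] D. Bartoli, G. G. Grimaldi and G. Longobardi, *Breaking linearity in the sum-rank metric: MSRD codes from switched σ-rational normal curves*, arXiv:2610.11887 (2026).

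[BGR] E. Byrne, H. Gluesing-Luerssen and A. Ravagnani, *Fundamental properties of sum-rank-metric codes*, IEEE Trans. Inform. Theory 67 (2021); arXiv:2010.02779.

[D] P. Delsarte, *Bilinear forms over a finite field, with applications to coding theory*, J. Combin. Theory Ser. A 25 (1978), 226–241.

[F] X. Fan, *The support-distribution conditions for MSRD codes reduce to a single inequality*, arXiv:2610.39655 (2026).

[MP] U. Martínez-Peñas, *Theory of supports for linear codes endowed with the sum-rank metric*, Des. Codes Cryptogr. 87 (2019); arXiv:1808.02468.

[NSZ] A. Neri, P. Santonastaso and F. Zullo, *The geometry of one-weight codes in the sum-rank metric*, J. Combin. Theory Ser. A 194 (2023), 105703.
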